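# RATIOS OF ZETA-FUNCTIONS AND HIGHER ALTERNATIVES TO THE GUE HYPOTHESIS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\frac12+i\gamma_j$, $0<\gamma_1\le\gamma_2\le\cdots$, be the zeros of $\zeta(s)$ in the upper half-plane. (We assume RH when describing earlier work. None of our results depends on it.) Put
$$L=\log T,\qquad \vartheta(t)=\frac t{2\pi}\log\frac t{2\pi e},\qquad \tilde\gamma_j=\vartheta(\gamma_j).$$

Two families of conjectures describe $\zeta(s)$ at the scale $1/L$. The first begins with Montgomery's pair-correlation conjecture [M1]. Its $n$th member, GUE$n$, says that the correlations of the $\tilde\gamma_j$ up to order $n$ are those of large random unitary matrices. The second begins with Farmer's conjecture [F1] that, for $u,v,a,b$ with positive real parts,
$$\frac1T\int_0^T\frac{\zeta(\frac12+\frac uL+it)\,\zeta(\frac12+\frac vL-it)}{\zeta(\frac12+\frac aL+it)\,\zeta(\frac12+\frac bL-it)}\,dt\ \longrightarrow\ 1+\big(1-e^{-(u+v)}\big)\frac{(u-a)(v-b)}{(u+v)(a+b)}.\tag{1.0}$$
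We write RC$k$ for the corresponding conjecture about a product of $k$ ratios.

In [F2], Farmer observed that (1.0) implies GUE2, and that it also gives the third moment of $\zeta'/\zeta$ which he had derived from GUE3. He raised the possibility of proving that (1.0) implies GUE3. It is now known that RC$k$ implies GUE$k$ (see [F2], [CS], and, for the link with $\zeta'/\zeta$, [GGM], [FGLL]). Rodgers [Ro] proved that all the GUE$n$ together imply all the RC$k$, for real shifts.

This leaves open whether a finite part of either family implies anything more. One might hope so, because Rudnick and Sarnak [RS] already give partial information about correlations of every order. We show that there are no further formal implications. This remains true if the range of [RS] is enlarged to any fixed cube $[-B,B]^n$, a hypothesis we call BL$(B)$.

Given a sequence $0<\tilde\gamma_1\le\tilde\gamma_2\le\cdots$ with $\#\{\tilde\gamma_j\le x\}=x+O(\log (x+2))$, define $\gamma_j>2\pi e$ by $\vartheta(\gamma_j)=\tilde\gamma_j$, and define $Z(s)$ by
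$$s(s-1)\pi^{-s/2}\Gamma(s/2)Z(s)=\prod_j\Big(1+\frac{(s-\frac12)^2}{\gamma_j^2}\Big).\tag{1.1}$$
We call $Z$ a *model $\zeta$-function*. It has the pole, trivial zeros, functional equation and zero-counting formula of $\zeta(s)$, and it satisfies RH. Let $\Delta^k$ denote the $k$th forward difference in $j$.

**Theorem 1.** *Let $k\ge2$ and $B\ge1$, and let $M>B+1$ be an integer. There is a model $\zeta$-function which satisfies RC$k$, GUE$k$ and BL$(B)$, but whose $(k+1)$-correlation is a singular measure. This measure is carried by the hyperplanes*
$$M(c_0x_0+\cdots+c_kx_k)\in\mathbb Z,\qquad c\in\mathbb Z^{k+1}\setminus\{0\},\quad \textstyle\sum c_i=0.$$
*Moreover, $M\Delta^k\tilde\gamma_j\in\mathbb Z$ for all $j$ outside a set of upper density $O\big(k/(M-B-1)\big)$.*

The case $k=2$ answers Farmer's question negatively in this class. Formula (1.0), Montgomery's conjecture and the theorem of [RS] can all hold while, 99% of the time, two consecutive gaps differ by an exact multiple of $1/M$.

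In the other direction, no finite number of correlations gives even the first ratio formula.

**Theorem 2.** *For every $n\ge2$ and $B\ge1$ there is a model $\zeta$-function which satisfies GUE$n$ and BL$(B)$, but for which (1.0) is false for some real $u=v$ and $a=b$.*

Section 2 states the hypotheses precisely. Section 3 compares Theorem 1 with the Alternative Hypothesis and gives a version for curves over finite fields. Theorems 1 and 2 are proved in Sections 4 and 5, using a transfer principle which is proved in Section 6. Section 7 records what the method does not give.

## 2. The GUE Hypothesis and the ratios conjectures

For $f$ continuous and rapidly decreasing on $\mathbb R^n$, let
$$S_n(T,f)=\frac{2\pi}{TL}\mathop{{\sum}'}_{\gamma_{j_1},\dots,\gamma_{j_n}\le T}\ \int_{-\infty}^\infty f\Big(\frac{L\gamma_{j_1}}{2\pi}-v,\dots,\frac{L\gamma_{j_n}}{2\pi}-v\Big)\,dv,$$
where the prime restricts the sum to distinct indices. The zeros have *$n$-correlation* $\nu_n$ if
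$$S_n(T,f)\longrightarrow\int f\,d\nu_n\tag{2.0}$$
for all such $f$. The GUE value of $\nu_n$ is $W_n(x)\,dx$, where
$$W_n(x)=\det\Big(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\Big).$$

Hypothesis BL$(B)$ says that $S_n(T,f)\to\int fW_n$ for every $n$ and every Schwartz function $f$ with $\hat f$ supported in $[-B,B]^n$. The results of [M1], [H], [RS] require support in $\sum|\xi_j|<2$. Only the values of $\hat f$ on $\sum\xi_j=0$ matter, and there this condition forces $|\xi_j|<1$. So BL$(1)$ contains those results.

Let $\epsilon_j=\pm1$, and let $u_j,a_j$ lie in a compact subset of the open right half-plane. For an $N\times N$ unitary matrix $U$ put
$$R(U)=\prod_{j=1}^k\frac{\det(1-e^{-u_j/N}U^{\epsilon_j})}{\det(1-e^{-a_j/N}U^{\epsilon_j})}.$$
Hypothesis RC$k$ says that, uniformly in the shifts,
$$\frac1T\int_0^T\prod_{j=1}^k\frac{Z(\frac12+\frac{u_j}L+\epsilon_jit)}{Z(\frac12+\frac{a_j}L+\epsilon_jit)}\,dt\ \longrightarrow\ \lim_{N\to\infty}\int_{U(N)}R(U)\,dU.\tag{2.1}$$
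The matrix integral is evaluated in [CFZ]. For $k=2$ and opposite signs, its limit is the right side of (1.0).

## 3. The Alternative Hypothesis, and zeta-functions of curves

The Alternative Hypothesis asserts that the gaps $\Delta\tilde\gamma_j$ are nearly always close to half-integers. Tao [T] and Lagarias and Rodgers [LR] showed that it is consistent with [RS], by restricting the unitary eigenvalue density to a lattice. This is the closest earlier work. Their ensemble has the wrong pair correlation, and its ratio averages are also wrong [RV], so either GUE2 or (1.0) excludes it. Theorem 1 gives an alternative hypothesis of each order $k$, in which $k$th differences replace gaps, and which the conjectures of order $k$ do not exclude.

The agreement of third moments in [F2] is compatible with Theorem 1. Differentiating (1.0) in $u,v,a$ and setting $u=a$, $v=b$ gives
$$\frac1{TL^3}\int_0^T\frac{\zeta'}\zeta\Big(\frac12+\frac aL+it\Big)^2\,\frac{\zeta'}\zeta\Big(\frac12+\frac bL-it\Big)\,dt\longrightarrow\frac{e^{-(a+b)}}{(a+b)^2}.\tag{3.0}$$
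(In [F2, (3.1)] the conjugate is printed on a factor with shift $a$, which makes no difference when $a=b$.) The limit involves only $a+b$, while the triple correlation is a function of two variables. The function in Theorem 1 with $k=2$ satisfies (3.0). So it satisfies the conclusion of [F2, Theorem 1], but not the hypothesis GUE3.

Model $\zeta$-functions need not have Euler products. The same statistics do occur for genuine zeta-functions. For a curve of genus $g$ over $\mathbb F_q$, read the hypotheses with $L=2g\log q$, with $t$ averaged over a period, and with $g\to\infty$ in place of $T\to\infty$.

**Corollary 3.** *For every $k\ge2$ and $B\ge1$ there is a sequence of hyperelliptic curves over finite fields whose zeta-functions satisfy RC$k$, GUE$k$ and BL$(B)$, and have singular $(k+1)$-correlation.*

Our construction starts from the quadrature identity behind [T], [LR] and Rains' theorem [Ra] that high powers of a random unitary matrix have independent eigenvalues. We also borrow the addition of noise before rounding, known as dithering [S], and the use of random polynomials to produce $k$-wise independence [J]. The new step is to number the eigenvalues by their noisy positions. This keeps the density band-limited, so each eigenvalue can be put on its own translate of a lattice. A ratio with $k$ denominators turns out to involve only $k$ of those translates at a time.

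## 4. Proof of Theorem 1

We work first with $N$ points $x_j\in\mathbb R/N\mathbb Z$. Put $e(x)=e^{2\pi ix}$, $z_j=e(x_j/N)$ and $U=\operatorname{diag}(z_j)$, and let $V(z)$ be the Vandermonde determinant. Haar measure on $U(N)$ gives the density
$$\rho(x)=\frac{|V(z)|^2}{N!\,N^N},$$
with expectation $\mathbf E_0$. Its correlation functions are
$$W_{n,N}(x)=\det\Big(\frac1N\sum_{0\le m<N}(z_i/z_j)^m\Big)_{i,j\le n}.$$
These are Gram determinants with unit diagonal, so $W_{n+1,N}(x,x')\le W_{n,N}(x)\le1$. They tend locally uniformly to $W_n$.

A function on $\mathbb R/N\mathbb Z$ has *bandwidth* $\le\beta$ if it is a linear combination of the $e(mx/N)$ with $|m|\le\beta N$. Bandwidth $<\beta$ is defined in the same way. Thus $\rho$ has bandwidth $<1$ in each variable.

An *ensemble* $X_N$ is a random set of $N$ points of $\mathbb R/N\mathbb Z$ with rotation-invariant law. We also regard it as a periodic subset of $\mathbb R$, and write $R(X_N)$ for $R(U)$. It is *$B$-admissible* if $\mathbf EF=\mathbf E_0F$ for every symmetric $F$ of bandwidth $\le B$ in each variable. For $X\subset\mathbb R$, let $\Sigma_f(X)$ be the sum of $f$ over ordered $n$-tuples of distinct points of $X$.

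**Proposition 4.** *Let $B\ge1$, and let $X_N$ be a $B$-admissible ensemble for each large $N$. The number of points of $X_N$ in a fixed interval has all moments bounded uniformly in $N$. There are a subsequence of the $N$ and a model $\zeta$-function, satisfying BL$(B)$, such that*

*(i) $S_n(T,f)\to\lim\mathbf E\,\Sigma_f(X_N)$ for all $n$ and $f$;*

*(ii) for every $k$, the left side of (2.1) tends to $\lim\mathbf E\,R(X_N)$, uniformly in the shifts.*

*Given $k$ and $M$, we can also arrange that*

*(iii) the upper density of the $j$ with $M\Delta^k\tilde\gamma_j\notin\mathbb Z$ is at most the upper limit of the expected density of such $j$ in $X_N$.*

**Proposition 5.** *Let $k,B,M$ be as in Theorem 1, put $\delta=M-B-1$, and let $N>k$. There are random distinct points $x_1,\dots,x_N\in[0,N)$ with the following properties.*

*(a) $\mathbf EF=\mathbf E_0F$ for every symmetric $F$ of one of these three kinds:*

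- *$F$ has bandwidth $\le B$ in each variable;*
- *$F$ is a finite sum of bounded functions, each depending on at most $k$ variables;*
- *$F$ is a product of at most $BN$ factors $\det(1-wU^{\pm1})$, divided by at most $k$ such factors with $0<|w|<1$.*

*(b) $Mx_j\equiv P(j)\pmod1$ for all $j$, where $P$ is a random real polynomial of degree less than $k$.*

*(c) If $\sigma(j)$ is the rank of $x_j$ in increasing order, then $\mathbf E\sum_j|\sigma(j)-j|\ll N/\delta$.*

The equalities in (a) are exact. In particular, these points reproduce the unitary moments of characteristic polynomials of every fixed integer order. On taking Taylor coefficients of a ratio, they also reproduce the mollified second moment for mollifiers of any length.

We first deduce Theorem 1. Rotate the points by an independent uniform amount. Each class in (a) is preserved by rotation, so we obtain $B$-admissible ensembles $X_N$ which still satisfy (a). Proposition 4 gives a model $\zeta$-function with RC$k$, GUE$k$ and BL$(B)$.

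If $\sigma$ fixes $j,\dots,j+k$, then $x_j,\dots,x_{j+k}$ are consecutive points and $M\Delta^kx_j\equiv\Delta^kP(j)=0\pmod 1$. By (c), the expected number of other consecutive $(k+1)$-tuples in a period is $O(kN/\delta+k)$. Part (iii) now gives the last assertion of Theorem 1.

To see that $\nu_{k+1}$ is singular, fix $H$ and let $r$ be large. Implied constants may depend on $H,k,\delta$. Let $n_j$ count the points within distance $H$ of $x_j$. Proposition 4 gives $\mathbf E\sum_jn_j^s\ll_sN$.

Call $j$ *bad* if $|\sigma(j)-j|>r$, or $n_j>r$, or if before the rotation $x_j$ is within $H$ of $0$ or $N$. The expected number of bad $j$ is $O(N/r+1)$. By Cauchy's inequality, the expected number of $(k+1)$-tuples of diameter less than $H$ which contain a bad point is
$$\ll\mathbf E\sum_{j\text{ bad}}n_j^k\ll N\Big(\frac1r+\frac1N\Big)^{1/2}.\tag{4.0}$$

In any other tuple of diameter less than $H$, the indices $j_0,\dots,j_k$ differ by at most $3r$. The $k$ equations $\sum_ic_i(j_i-j_0)^s=0$, $0\le s<k$, have a nonzero integer solution, which we may take from a finite set depending only on $r$ and $k$. Then $\sum c_i=0$, and $M\sum c_ix_{j_i}\in\mathbb Z$ by (b). So the tuple lies in a closed, locally finite union $E_r$ of the hyperplanes in Theorem 1.

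A given tuple is rotated into $(0,H)^{k+1}$ with probability at most $H/N$. Since $(0,H)^{k+1}\setminus E_r$ is open, (4.0) and (i) give
$$\nu_{k+1}\big((0,H)^{k+1}\setminus E_r\big)\ll r^{-1/2}.$$
Let $r\to\infty$. As $H$ is arbitrary and $\nu_{k+1}$ is invariant under diagonal translation, Theorem 1 follows.

*Proof of Proposition 5.* Fix a Schwartz probability density $b_1$ with $\hat b_1$ supported in $[-1,1]$. Let $b$ be the $N$-periodization of $\delta b_1(\delta x)$, so that $b$ has bandwidth $\le\delta$. For $0\le y_1<\cdots<y_N<N$ put
$$p(x,y)=N!\,\rho(x)\prod_jb(y_j-x_j).$$
This probability density describes the following experiment. Choose $x$ according to $\rho$, add independent errors $\eta_j$ of density $\delta b_1(\delta\eta)$ to get $y_j\equiv x_j+\eta_j \pmod N$, and number the pairs $(x_j,y_j)$ so that $y_j$ increases. We use $\mathbf E_0$ for this law too. For fixed $y$, the function $p$ has bandwidth $<1+\delta=M-B$ in each $x_j$.

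If $h$ has bandwidth $<M$, then summing a geometric series gives, for every $\phi$,
$$\frac1M\sum_{\substack{x\bmod N\\ Mx\equiv\phi\ (1)}}h(x)=\int_0^Nh(x)\,dx.\tag{4.1}$$

Let $P$ have degree less than $k$, with its $k$ coefficients independent and uniform in $[0,1)$. Any $k$ of the values $P(j)\bmod 1$ are independent and uniform. Indeed, for integers $m_i$, the mean of $e(\sum_{i\le k}m_iP(j_i))$ vanishes unless $\sum_im_ij_i^s=0$ for all $s<k$, and this forces all $m_i=0$.

Define the law of $(x,y,P)$ by
$$\mathbf EF=\mathbf E_P\int_{y_1<\cdots<y_N}M^{-N}\sum_{x:\ Mx_j\equiv P(j)}p(x,y)\,F\,dy.\tag{4.2}$$
By (4.1), the total mass is $1$ for every $P$. Property (b) is built in. The $x_j$ are distinct because $\rho$ vanishes when two of them coincide.

**Lemma 6.** *Suppose $p(x,y)F(x,y)$ is a finite sum of bounded terms, each of which has bandwidth $<M$ in all the $x_j$ outside some fixed set of at most $k$ indices. Then $\mathbf EF=\mathbf E_0F$.*

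*Proof.* Consider one term. By (4.1), the sums in (4.2) over the unexceptional variables equal the corresponding integrals. What remains depends on $P$ through at most $k$ of its values modulo $1$. These are independent and uniform, so averaging over them turns the remaining sums into integrals too. This proves Lemma 6.

The first two cases of (a) follow at once. For the third, suppose there are $\ell\le k$ factors in the denominator, of which $\ell'$ involve $U^{-1}$. Their product is a constant times $\prod_jz_j^{-\ell'}q(z_j)$, where $q$ is monic of degree $\ell$ and has no zeros on $|z|=1$. Computing $V(z)$ in the basis $1,\dots,z^{\ell-1},q,zq,\dots,z^{N-1-\ell}q$ gives
$$\frac{V(z)}{\prod_jq(z_j)}=\det\Big(\frac1{q(z_j)},\dots,\frac{z_j^{\ell-1}}{q(z_j)},\,1,\,z_j,\dots,z_j^{N-1-\ell}\Big)_{j\le N}.$$
In each term of the expanded determinant, all but $\ell$ of the variables occur as monomials. After multiplication by $\overline{V(z)}\prod z_j^{\ell'}$, those variables have exponents between $-(N-1)$ and $N-1$. The numerator of $F$ changes these exponents by at most $BN$, and $b$ changes them by at most $\delta N$. The resulting bandwidth is less than $1+B+\delta=M$, so Lemma 6 applies.

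For (c), let $I=\#\{i<j:x_i>x_j\}$, so that $\sum|\sigma(j)-j|\le2I$. Since $k\ge2$, Lemma 6 gives $\mathbf EI=\mathbf E_0I$. Put $\mu=\mathbf E_0|\eta|\ll1/\delta$, where $\eta$ is one error. In the experiment above, a pair can be inverted only in two ways.

First, one of its points may have $x+\eta\notin[0,N)$. The expected number of such points is at most $\mu$, and each lies in fewer than $N$ pairs. Otherwise $|x_i-x_j|\le|\eta_i|+|\eta_j|$. Since $W_{2,N}\le1$, the expected number of these pairs is at most $2N\mu$. Hence $\mathbf EI\le3N\mu$, and Proposition 5 is proved.

## 5. Proof of Theorem 2

A ratio is very large near a tight cluster of zeros. We make such clusters too frequent without changing the correlations up to order $n$.

Fix an integer $M\ge B+2$ and put $m=n^2$. Let $\kappa>0$ be small and $N$ large. Constants in this section may depend on $n$ and $M$, but not on $\kappa$ or $N$.

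**Proposition 7.** *There are $B$-admissible ensembles $X_N$, with correlation functions $W_{r,N}$ for $r\le n$, which have at least $m$ points in $[0,C\kappa]$ with probability $\gg\kappa^{n^2+1}$.*

To deduce Theorem 2, take $u=v=1$ and $a=b=\kappa$. The right side of (1.0) is $O(1/\kappa)$. The corresponding ratio of determinants is
$$R(X_N)=e^{\kappa-1}\prod_j\frac{\sinh^2(1/2N)+\sin^2(\pi x_j/N)}{\sinh^2(\kappa/2N)+\sin^2(\pi x_j/N)}.$$
Every factor of the product is at least $1$, and those with $x_j\in[0,C\kappa]$ are $\gg\kappa^{-2}$. Therefore
$$\mathbf E\,R(X_N)\gg\kappa^{n^2+1-2m}\ge\kappa^{-3}.$$
Fix $\kappa$ small enough and apply Proposition 4. This gives Theorem 2.

*Proof of Proposition 7.* For $x=(x_1,\dots,x_m)$ put
$$\Omega(x)=\prod_{i<j}|N(z_i-z_j)|^2.$$
Note that $|N(z_i-z_j)|\ge(4/M)\|Mx_i-Mx_j\|$, where $\|\cdot\|$ is the distance to the nearest integer.

For $1\le i\le m$, let $g_i$ and $r_i$ be the uniform probability densities on the following arcs of $\mathbb R/\mathbb Z$:
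$$J_i=[2i\kappa,(2i+1)\kappa]\subset[0,\tfrac14],\qquad J_i'=\big[\tfrac12+\tfrac i{4m},\ \tfrac12+\tfrac i{4m}+\tfrac1{8m}\big].$$
With the $i$th factor evaluated at $\phi_i$, define
$$\psi_0(\phi)=\sum_{|S|>n}\prod_{i\in S}(g_i-r_i)\prod_{i\notin S}r_i=\prod_ig_i-\sum_{|S|\le n}\prod_{i\in S}(g_i-r_i)\prod_{i\notin S}r_i.\tag{5.0}$$

The last sum is $O(\kappa^{-n})$. On its support every $\phi_i$ lies in $J_i\cup J_i'$, and at most $n$ of them lie in $J_i$. So $\Omega(x)\gg\kappa^{n(n-1)}$ whenever $Mx$ lies in that support. Let $\psi$ be the symmetrization of $c\kappa^{n^2}\psi_0$. If $c>0$ is small enough, then
$$\psi(Mx)\ge-\Omega(x)\quad\text{for all }x.\tag{5.1}$$

Now choose $x_1,\dots,x_N$ according to $\rho$, and put
$$\beta(x)=\frac12\Big(\frac{\sin\pi x}{N\sin(\pi x/N)}\Big)^2.$$
This function has bandwidth $<1$, and $\sum_{\ell\bmod N}\beta(x-\ell)=\int_0^N\beta=\frac12$. Independently give each $x_j$ the label $\ell\in\mathbb Z/N\mathbb Z$ with probability $\beta(x_j-\ell)$, and no label with probability $\frac12$. Let $x^{(\ell)}$ be the tuple of points labelled $\ell$. Multiply the joint law of points and labels by
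$$\Psi=\prod_\ell\Big(1+\frac{\psi(Mx^{(\ell)})}{\Omega(x^{(\ell)})}\Big),$$
where the product is over the labels used exactly $m$ times. By (5.1), $\Psi\ge0$.

Suppose $F$ has bandwidth $\le B$ in each variable, or is bounded and depends on at most $n$ variables. We claim that $\mathbf E_0(F\Psi)=\mathbf E_0F$. Fix the labels and expand $\Psi$. The denominators $\Omega$ cancel distinct factors $|z_i-z_j|^2$ of $\rho$, leaving a function of bandwidth $<1$ in each variable.

By the first expression in (5.0), each term of $\Psi$ other than $1$ splits into pieces with at least $n+1$ factors $(g_i-r_i)(Mx_j)$ in different variables. Each such factor is orthogonal to all functions of $x_j$ of bandwidth $<M$. In at least one of these variables, the rest of the integrand has bandwidth $<2+B\le M$. So every piece integrates to zero, which proves the claim.

Thus $\Psi$ defines a probability law. After a uniform rotation, this law gives a $B$-admissible ensemble with the required correlations.

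Put $\kappa'=(2m+1)\kappa/M$. Let $\mathcal E$ be the event that, before the rotation, label $0$ is used exactly $m$ times and $x^{(0)}\in[0,\kappa']^m$. The factors of $\Psi$ with $\ell\ne0$ integrate out as above, so
$$\Pr(\mathcal E)\ge\frac1{m!}\int_{[0,\kappa']^m}\psi(Mx)\,\frac{W_{m,N}(x)}{\Omega(x)}\,\pi_0(x)\prod_i\beta(x_i)\,dx.\tag{5.2}$$
Here $\pi_0(x)$ is the probability under the original law, given points at $x$, that no other point has label $0$.

The other points have intensity $W_{m+1,N}/W_{m,N}\le1$, so $\pi_0\ge1-\int\beta=\frac12$. In the range of (5.2) we have $\beta\ge\frac14$, and the last sum in (5.0) vanishes because $m>n$. Hence $\psi(Mx)$ is nonnegative there, with integral $c\kappa^{n^2}M^{-m}$.

It remains to show that $W_{m,N}\gg\Omega$ in this range. By the Cauchy–Binet formula,
$$W_{m,N}(x)=N^{-m}\sum_{0\le l_1<\cdots<l_m<N}\big|\det(z_j^{l_i})\big|^2.$$
The Schur polynomial $\det(z_j^{l_i})/V(z)$ is a sum of $V(l)/(1!\cdots(m-1)!)$ monomials of degree less than $mN$. Their arguments lie in $[0,2\pi m\kappa']$, so each has real part at least $\frac12$. Therefore
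$$W_{m,N}\gg N^{-m}|V(z)|^2\sum_lV(l)^2\gg N^{m(m-1)}|V(z)|^2=\Omega.$$

We conclude that $\Pr(\mathcal E)\gg\kappa^{n^2}$. The law is already invariant under integer rotations, and the uniform rotation lies in $[0,\kappa]$ modulo $1$ with probability $\kappa$. This proves Proposition 7.

## 6. From ensembles to zeta-functions

We now prove Proposition 4 and Corollary 3. As in [Ro], exponential moment bounds allow us to pass to the limit in ratios.

A *configuration* is a locally finite multiset $X\subset\mathbb R$, and we give configurations the vague topology. Define $D_X$ by $D_X(0)=0$ and
$$D_X(h')-D_X(h)=\#\big(X\cap(h,h']\big)-(h'-h)\qquad(h<h').$$
Let $w(h)=\frac18(1+|h|)^{-5/4}$, which is a probability density, and put
$$d_X(h,h')=\frac{|D_X(h')-D_X(h)|}{(1+|h'-h|)^{1/2}},\qquad A(X)=\int d_X(0,h)\,w(h)\,dh.$$

**Lemma 8.** *If $X$ is a $1$-admissible ensemble and $p>0$, then $\mathbf E\,e^{p\,d_X(h,h')}$ and $\mathbf E\,e^{pA(X)}$ are bounded in terms of $p$ alone.*

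*Proof.* Whole periods do not contribute to $D_X$, so it suffices to consider an arc $I$ of length less than $N$. Selberg's polynomials [M2, Chapter 1] give $S^-\le1_I\le S^+$ of bandwidth $\le1$, with $\int_0^N|S^\pm-1_I|\le1$.

For real $\lambda$ put $\Phi=1+(e^\lambda-1)S^\pm$, choosing the sign of $\lambda$. Then $\Phi\ge e^{\lambda1_I}$. By admissibility, $\mathbf E\prod\Phi(x_j)$ is the $N\times N$ Toeplitz determinant with positive symbol $\Phi$. By Hadamard's inequality this is at most $(N^{-1}\int_0^N\Phi)^N\le\exp\int_0^N(\Phi-1)$. Thus
$$\mathbf E\,e^{\lambda(\#(X\cap I)-|I|)}\le\exp\big((e^\lambda-1-\lambda)|I|+|e^\lambda-1|\big).$$
Take $\lambda=\pm p(1+|I|)^{-1/2}$ to get the first bound. Jensen's inequality gives the second.

Lemma 8 contains the moment bound in Proposition 4.

Next we extend $R$ to all configurations with $A(X)<\infty$. For $\operatorname{Re}\alpha>0$ put
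$$G_X^\pm(\alpha)=\mp2\pi i\int\frac{D_X(h)}{(\alpha\mp2\pi ih)^2}\,dh,\qquad R(X)=\exp\sum_j\int_{a_j}^{u_j}G_X^{\epsilon_j}(\alpha)\,d\alpha.$$
This agrees with the earlier definition for periodic $X$. Indeed, the partial fraction expansion of $1/(e^z-1)$ and integration by parts give
$$\frac d{d\alpha}\log\det(1-e^{-\alpha/N}U^{\pm1})=\mathrm{p.v.}\sum_{x\in X}\frac1{\alpha\mp2\pi ix}-\frac12=G_X^\pm(\alpha).$$

**Lemma 9.** *Suppose random configurations $Y_i$ converge in law to a stationary $Y$, and $\sup_i\mathbf E\,e^{pA(Y_i)}<\infty$ for every $p$. Then $\mathbf E\,\Sigma_f(Y_i)\to\mathbf E\,\Sigma_f(Y)$. Also $\mathbf E\,R(Y_i)\to\mathbf E\,R(Y)$, uniformly in the shifts.*

*Proof.* Almost surely $0\notin Y$. At such configurations, integrals of $D_X$ over $|h|\le H$ are continuous in $X$, and $A$ is lower semicontinuous. So $Y$ inherits the exponential bounds.

We have $G^\pm\ll A$, and the part of $G^\pm$ with $|h|>H$ is $O(H^{-1/4}A)$. Truncating at $H$ therefore changes $\mathbf ER$ by $O(H^{-1/4})$, uniformly in $i$. The truncated expectations converge by uniform integrability. Uniformity in the shifts follows from Vitali's theorem.

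Since counting functions are monotone,
$$\#(X\cap[-h,h])\ll(1+h)^2(1+A(X)).\tag{6.0}$$
So the tuples outside $[-H,H]^n$ contribute $O_f(H^{-1}(1+A)^n)$ to $\Sigma_f$. For compactly supported $f$, the function $\Sigma_f$ is continuous and uniformly integrable. This proves Lemma 9.

*Proof of Proposition 4.* The $X_N$ have intensity $1$, so a subsequence converges in law to a stationary $Y$. By Lemmas 8 and 9, the limits in (i) and (ii) are $\mathbf E\,\Sigma_f(Y)$ and $\mathbf E\,R(Y)$.

Choose $N_1\le N_2\le\cdots$ from the subsequence, tending to infinity so slowly that $N_i=o(\log\log i)$. Put $s_i=N_1+\cdots+N_i$ and $s_0=0$. Let $X^{(i)}$ be independent copies of $s_{i-1}+X_{N_i}$. Let $X$ agree with $X^{(i)}$ on the *block* $(s_{i-1},s_i]$. On $(-\infty,0]$ let $X$ consist of the integers, regarded as blocks of length $1$.

Then $D_X$ vanishes at the ends of blocks, and $D_X(x)=o(\log\log x)$ as $x\to\infty$. We take the $\tilde\gamma_j$ to be the positive points of $X$.

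Let $Y_K=X-v$, with $v$ uniform in $[0,K]$. We claim that for almost every $X$,
$$Y_K\to Y\text{ in law},\qquad\int_0^Ke^{pA(X-v)}\,dv\ll_pK\quad(K\ge1).\tag{6.1}$$

Since $\sum N_i^2/s_i^2<\infty$, Kolmogorov's strong law gives $\sum_{j\le i}(\xi_j-\mathbf E\xi_j)=o(s_i)$ whenever the $\xi_i$ are independent with variance $O(N_i^2)$. Apply this to
$$\xi_i=\int_{s_{i-1}}^{s_i}\exp\Big(-\sum_{x\in X^{(i)}}\varphi(x-v)\Big)\,dv,$$
for a countable dense set of continuous, compactly supported $\varphi\ge0$. Replacing $X^{(i)}$ by $X$ changes $\xi_i$ by $O_\varphi(1)$. Hence the Laplace functionals converge, which proves the first part of (6.1). The same strong law gives (iii), since only $k$ consecutive $(k+1)$-tuples cross the end of a block.

For $v$ in a block $(s,s']$ put $Q(v)=d_X(s,v)+d_X(v,s')$. If $v$ and $v'$ lie in different blocks, then an endpoint of each block lies between them, so $d_X(v,v')\le Q(v)+Q(v')$. Thus, on the $i$th block,
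$$A(X-v)\le A(X^{(i)}-v)+Q(v)+(w*Q)(v).\tag{6.2}$$

The first two terms depend only on $X^{(i)}$. By Lemma 8 and the strong law, the exponential of any fixed multiple of either has bounded averages over $[0,K]$. Also, $Q$ is bounded on the negative axis. For the third term, Jensen's inequality gives
$$\int_0^Ke^{p(w*Q)(v)}\,dv\ll\int_{|h|\le2K}e^{pQ(h)}\,dh+K\int_{|h|>2K}e^{pQ(h)}|h|^{-5/4}\,dh\ll K.$$
Hölder's inequality completes (6.1). Fix such an $X$. Lemma 9 now applies to $Y_K$, and we take $K=\vartheta(T)\sim TL/2\pi$.

To prove (i), note that $L|\gamma-\gamma'|/2\pi\ge|\tilde\gamma-\tilde\gamma'|$ for $\gamma,\gamma'\le T$. By (6.0) and (6.1), we may therefore assume that $f$ has compact support and discard the zeros below $T/L$. For the remaining zeros, the two sides of the inequality have ratio $1+o(1)$. Uniform continuity of $f$ gives $S_n(T,f)=\mathbf E\,\Sigma_f(Y_K)+o(1)$, and (i) follows.

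If $\hat f$ is supported in $[-B,B]^n$, then the $N$-periodization of $f$ has bandwidth $\le B$ in each variable. Tuples with two points congruent modulo $N$ contribute $o(1)$ to $\mathbf E\,\Sigma_f(X_N)$, by (6.0). So admissibility and (i) give BL$(B)$.

To prove (ii), let $S(\tau)$ be the odd function equal to $\#\{\gamma_j\le\tau\}-\vartheta(\tau)$ for $\tau>0$. For $\operatorname{Re}z>0$ we have
$$\int_0^\infty\frac{2z}{z^2+\tau^2}\,d\vartheta(\tau)=\frac12\log\frac z{2\pi}.$$
Take $z=\alpha/L+it$, with $1\le t\le T$ and $\alpha$ in a compact subset of the right half-plane. Differentiate (1.1) logarithmically, use Stirling's formula, and integrate by parts:
$$\frac{Z'}Z\Big(\frac12+z\Big)=-i\int_{-\infty}^\infty\frac{S(\tau)-S(t)}{(z-i\tau)^2}\,d\tau+O(1).\tag{6.3}$$

The range $|\tau-t|>L$ contributes $O(1)$, and in the remaining range $S=o(\log L)$. So the integrand in (2.1) is at most $L^{o(1)}$ in modulus. It is bounded for $t\le1$, so the range $t\le T/L$ is negligible.

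For $T/L\le t\le T$ put $v=\vartheta(t)$. In the range $|\tau-t|\le L$ of (6.3), substitute $h=\vartheta(\tau)-v$. There $\vartheta'(\tau)=(1+o(1))L/2\pi$ and $S(\tau)-S(t)=D_{X-v}(h)$. Hence
$$\frac1L\frac{Z'}Z\Big(\frac12+\frac\alpha L\pm it\Big)=G^\pm_{X-v}(\alpha)+o\big(1+A(X-v)\big),$$
where the lower sign follows by conjugation. Integrating in $\alpha$ shows that the integrand in (2.1) is $R(X-v)+o(e^{CA(X-v)})$. By (6.1), its average is $\mathbf E\,R(Y_K)+o(1)$. This proves Proposition 4, and with it Theorems 1 and 2.

*Proof of Corollary 3.* Take the configuration $X$ used for Theorem 1, and let $g=s_i$. Let $X_g^*$ be the configuration of period $2g$ generated by the points $\pm\tilde\gamma_j$, $j\le g$. Its uniform translates converge in law to the equal mixture of $Y$ and $-Y$. It is made of blocks and reflected blocks, so (6.2) gives the exponential bounds required in Lemma 9. The mixture has all the asserted statistics, because Haar measure and the family of hyperplanes in Theorem 1 are invariant under reflection.

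For fixed $g$, the unitarized Frobenius classes of the curves $y^2=F(x)$, with $F$ monic and squarefree of degree $2g+1$, become equidistributed in $USp(2g)$ as odd $q\to\infty$ [KS, Theorem 10.8.2]. Haar measure has full support, so some such curve has normalized zeros within $1/g$ of the corresponding points of $X_g^*$. Moving the points by this amount preserves the limit law, and replaces $A$ by $O(1+A)$.

Finally, the denominator $(1-q^{-s})(1-q^{1-s})$ of the zeta-function changes each ratio by a factor $1+O(1/g)$. Lemma 9 gives the corollary.

## 7. Limitations of the method

Nothing here proves or disproves any of these conjectures for $\zeta(s)$ itself. The theorems show that a proof of any further implication between them must use more than the Hadamard product, the functional equation, RH, the counting formula and band-limited correlations. Corollary 3 shows that for RC$k\Rightarrow{}$GUE$(k+1)$, even an Euler product does not suffice if the argument is uniform over function fields. In that corollary, however, $q$ grows with $g$, and we have no version with $q$ fixed.

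We have treated leading terms at shifts of size $1/L$, which is the setting of [F1] and [F2]. The conjectures of [CFZ] include arithmetic lower-order terms and power-saving errors, and our functions do not model these.

The exceptional set in Theorem 1 comes from numbering the points by their noisy positions. The true ordering is not a band-limited function of the points, so (4.1) does not apply to it. For the same reason, the construction does not control the nearest-neighbour spacing distribution. We do not know whether one can have $M\Delta^k\tilde\gamma_j\in\mathbb Z$ for every $j$.

## 8. References

[CFZ] *J.B. Conrey, D.W. Farmer* and *M.R. Zirnbauer*, Autocorrelation of ratios of $L$-functions, Commun. Number Theory Phys. **2** (2008), 593–636.

[CS] *J.B. Conrey* and *N.C. Snaith*, Correlations of eigenvalues and Riemann zeros, Commun. Number Theory Phys. **2** (2008), 477–536.

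[F1] *D.W. Farmer*, Long mollifiers of the Riemann zeta-function, Mathematika **40** (1993).

[F2] *D.W. Farmer*, Mean values of $\zeta'/\zeta$ and the GUE hypothesis, arXiv:math/9412220.

[FGLL] *D.W. Farmer, S.M. Gonek, Y. Lee* and *S.J. Lester*, Mean values of $\zeta'/\zeta(s)$, correlations of zeros and the distribution of almost primes, Q. J. Math. **64** (2013), 1057–1089.

[GGM] *D.A. Goldston, S.M. Gonek* and *H.L. Montgomery*, Mean values of the logarithmic derivative of the Riemann zeta-function with applications to primes in short intervals, J. reine angew. Math. **537** (2001), 105–126.

[H] *D.A. Hejhal*, On the triple correlation of zeros of the zeta function, Internat. Math. Res. Notices (1994), 293–302.

[J] *A. Joffe*, On a set of almost deterministic $k$-independent random variables, Ann. Probab. **2** (1974), 161–162.

[KS] *N.M. Katz* and *P. Sarnak*, Random Matrices, Frobenius Eigenvalues, and Monodromy, AMS, Providence 1999.

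[LR] *J.C. Lagarias* and *B. Rodgers*, Higher correlations and the Alternative Hypothesis, arXiv:1905.12123.

[M1] *H.L. Montgomery*, The pair correlation of zeros of the zeta function, Proc. Symp. Pure Math. 24, 181–193, AMS, Providence 1973.

[M2] *H.L. Montgomery*, Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis, CBMS 84, AMS, Providence 1994.

[Ra] *E.M. Rains*, High powers of random elements of compact Lie groups, Probab. Theory Related Fields **107** (1997), 219–241.

[Ro] *B. Rodgers*, Tail bounds for counts of zeros and eigenvalues, and an application to ratios, arXiv:1502.05658.

[RV] *B. Rodgers* and *H.S. Vallabhaneni*, Autocorrelations of characteristic polynomials for the Alternative Circular Unitary Ensemble, arXiv:2301.00268.

[RS] *Z. Rudnick* and *P. Sarnak*, Zeros of principal $L$-functions and random matrix theory, Duke Math. J. **81** (1996), 269–322.

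[S] *L. Schuchman*, Dither signals and their effect on quantization noise, IEEE Trans. Commun. Technol. **12** (1964), 162–165.

[T] *T. Tao*, The alternative hypothesis for unitary matrices, What's New (blog), 2019.
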